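\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Alg}{\textnormal{\textsc{Alg}}}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}

\title{A Short Proof of Deletion Robust\\ Non-Monotone Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deletion robust summary is a small part of a dataset that still contains a good solution after an oblivious adversary removes $d$ elements. For a non-negative submodular objective and a matroid of rank $k$, D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam obtained a $(2+\beta+O(\eps))$-approximation from a summary of size $O(\frac{k+d}{\eps^2}\log\frac k\eps)$, where $\beta$ is the ratio of any offline algorithm. We give a short proof of this result from first principles, with summary size $O(\frac{k+d}{\eps})$. Our algorithm repeatedly computes a greedy solution, sets aside one random element of it, and stops at a random round. It is robust because no element can be set aside twice. The same argument gives a $(2\beta+O(\eps))$-approximation for every down-closed constraint. We also give a short proof of their streaming theorem, with a better ratio and memory $O(k+\frac d\eps)$.
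\end{abstract}

\section{Introduction}

Many selection tasks, such as summarizing a corpus or assembling a list of recommendations, ask for a set that maximizes a submodular function $f$ among the independent sets of a matroid. The data may shrink after it has been processed, for instance because users withdraw their records. One would then like to recover a good solution from a small stored summary.

\citet{DFLNZ} showed that, for a constant-factor approximation, the summary need only be nearly linear in the rank plus the number of deletions, even if $f$ is not monotone. The purpose of this paper is to prove their result in a simpler way.

\subsection{The Deletion Robust Approach}

The model has two phases. In Phase I the algorithm sees the ground set $V$, either all at once (the centralized setting) or in a single pass (the streaming setting), and keeps a summary $W\subseteq V$. In Phase II it learns a set $D$ of at most $d$ deleted elements, chosen without knowledge of its random bits. It must then output an independent subset of $W\setminus D$ that competes with the best independent subset of $V\setminus D$. For a matroid of rank $k$, any constant ratio requires a summary of size $\Omega(k+d)$ \citep{DFLNZ}.

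\subsection{Our Results}

Let $\beta$ be the approximation ratio of an algorithm for the problem without deletions. In polynomial time one can take $\beta=2.494$ in general \citep{BF24} and $\beta=e/(e-1)$ for monotone objectives \citep{CCPV11}.

The main theorem of \citet[Theorem~3.1]{DFLNZ} provides a centralized $(2+\beta+O(\eps))$-approximation with summary size $O(\frac{k+d}{\eps^2}\log\frac k\eps)$. Theorem~\ref{thm:centralized} proves this guarantee for every $\beta$, with summary size $O(\frac{k+d}{\eps})$, which is optimal for constant $\eps$. We keep their Phase II and replace their Phase I. The new Phase I is polynomial but slower than theirs, since it calls the greedy algorithm $O((d+1)/\eps^2)$ times.

The argument also applies to arbitrary down-closed constraints, with ratio $2\beta+O(\eps)$ (Corollary~\ref{cor:blackbox}). In the centralized setting, this settles the extension to knapsacks and to several matroids that \citet{DFLNZ} left open.

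Their streaming theorem has ratio $9.435+O(\eps)$, or $9.294+O(\eps)$ in the journal version. It follows from Theorem~\ref{thm:streaming}. Table~\ref{table:results} compares all the bounds. Apart from the numerical values of $\beta$, our proofs use only textbook facts about matroids.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\toprule
Reference & Objective & Model & Ratio & Summary size\\
\midrule
\citet{DFLNZ} & Non-monotone & Centralized & $4.494$ & $O(\frac{k+d}{\eps^2}\log\frac k\eps)$\\
Theorem~\ref{thm:centralized} & Non-monotone & Centralized & $4.494$ & $O(\frac{k+d}{\eps})$\\
\citet{DFLNZ} & Monotone & Centralized & $3.582$ & $O(k+\frac{d}{\eps^2}\log\frac k\eps)$\\
\citet{ZTG22} & Monotone & Centralized & $3.582$ & $O(k+\frac d\eps\log k)$\\
Corollary~\ref{cor:blackbox} & Monotone & Centralized & $3.164$ & $k+\frac d\eps$\\
\midrule
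\citet{DFLNZ} & Non-monotone & Streaming & $9.294$ & $O(k+\frac{d}{\eps^2}\log\frac k\eps)$\\
Corollary~\ref{cor:finish} & Non-monotone & Streaming & $6$ & $O(k+\frac d\eps)$\\
\citet{DFLNZ} & Monotone & Streaming & $5.582$ & $O(k+\frac{d}{\eps^2}\log\frac k\eps)$\\
\citet{ZTG22}; Corollary~\ref{cor:finish} & Monotone & Streaming & $4$ & $O(k+\frac d\eps)$\\
\bottomrule
\end{tabular}
\caption{Guarantees for one matroid, with additive $O(\eps)$ terms omitted. The constants of \citet{DFLNZ} are those of the journal version. On the earlier streaming bounds, see Remark~\ref{rem:filter}.}
\label{table:results}
\end{table}

\subsection{Our Techniques}

Earlier proofs protect each greedy step by drawing its element from a large pool. They must therefore design the pools, bound their total size, and redo the analysis of greedy for the modified process. In \citet{DFLNZ} this takes geometric thresholds, separate treatment of the most and least valuable elements, a sampling lemma for non-monotone functions, and an injection obtained from Hall's theorem. Our proof needs none of these.

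We leave greedy unchanged. Given a solution $A$, we draw one of its elements with probability proportional to its contribution to $f(A)$, move that element to a reserve, and solve again without the reserve. The probability of drawing an element of $D$ is exactly the share of $f(A)$ contributed by $D$. Such a draw happens at most $d$ times. So in a random one of about $d/\eps$ rounds, the expected share of $D$ is at most $\eps$. The reserve gains only one element per round, so we can store all of it. Non-monotonicity is handled deterministically, by taking $A$ to be the best of several disjoint greedy solutions.

A streaming algorithm cannot solve again. There we feed three disjoint swapping solutions from one buffer. Disjointness replaces the subsampling of \citet{DFLNZ}, and a rank count replaces the lemma on acyclic graphs that they take from \citet{FKK18}.

\subsection{Related Work}

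\citet{MKK17} obtained robustness for matroids with $\tilde O(kd)$ memory by maintaining $d+1$ disjoint solutions. For monotone objectives, summaries of nearly linear size are due to \citet{MBNTC17} and \citet{KZK18} under a cardinality constraint, to \citet{AMYZ19} under knapsack constraints, and to \citet{DFLNZicml} under a matroid constraint.

The simplest earlier proof of the ratio $2+\beta$ that we know is that of \citet{ZTG22}, stated for monotone objectives. It avoids thresholds but still works with pools. It removes the $d$ best singletons, uses about $d/(j\eps)$ candidates at step $j$, and samples inversely to marginal value. The analysis then bounds the loss through the monotonicity of the gains and charges the optimum to the modified greedy process. The pools account for the factor $\log k$ in the summary size.

Several of our ingredients are known. Lemma~\ref{lem:greedy} is the classical analysis of greedy \citep{FNW78,GRST10}. Repeated disjoint greedy solutions and Lemma~\ref{lem:disjoint} come from \citet{GRST10} and \citet{FHK17}. Weighted draws that hit an unknown small set are familiar from parameterized algorithms \citep[e.g.,][]{BBG00}. We have not seen them used for deletion robustness as in Lemma~\ref{lem:robust}, which is the main new step.

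The streaming section combines existing ideas. The swapping rule is that of \citet{CK15}. The buffer with inverse-marginal sampling is due to \citet{ZTG22}, and we filter it before each draw as in the \textsc{Robust-Swap} routine of \citet{DFLNSZ26}; both papers treat monotone objectives. \citet{BDKP24} run two swapping solutions to handle non-monotone objectives without deletions. Prices defined through spans appear in \citet{GJS21}.

\section{Problem formulation and preliminary results}

Let $V$ be a finite set and let $f:2^V\to\mathbb{R}_{\ge0}$ satisfy $f(\emptyset)=0$. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$ and $X+e=X\cup\{e\}$, and we omit braces around singletons. The function $f$ is \emph{submodular}: $f(e\mid X)\ge f(e\mid Y)$ whenever $X\subseteq Y$ and $e\notin Y$. It is not assumed monotone unless we say so. By telescoping, for pairwise disjoint $X_1,\dots,X_\ell$ and any $Y$,
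\begin{equation}\label{eq:subadd}
f(X_1\cup\dots\cup X_\ell\mid Y)\le\sum_{i=1}^\ell f(X_i\mid Y).
\end{equation}

The feasible sets are the independent sets of a matroid $\cM\subseteq2^V$ of rank $k$. Thus $\cM$ is closed under subsets and has the \emph{augmentation} property: if $X,Y\in\cM$ and $|X|<|Y|$, then $X+y\in\cM$ for some $y\in Y\setminus X$. We ignore elements that lie in no independent set. Both $f$ and $\cM$ are given by oracles. When elements carry weights, $w(X)$ is the total weight of $X$.

\subsection{The Deletion Robust Model}

Throughout, we fix a set $D$ with $|D|\le d$ and let $\OPT$ be an independent subset of $V\setminus D$ of maximum value. Neither set is random, and the order of a stream is also fixed in advance. An algorithm is an \emph{$\alpha$-approximation} if, for every such $D$, its output is an independent set $S\subseteq W\setminus D$ with $f(\OPT)\le\alpha\,\E{f(S)}$. Its \emph{summary size} is $|W|$. Its \emph{memory} is the largest number of elements it holds during the stream.

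We are given a possibly randomized routine \Alg. On input $X\subseteq V$, it returns an independent subset of $X$ such that $f(Y)\le\beta\,\E{f(\Alg(X))}$ for all independent $Y\subseteq X$.

\subsection{Preliminary Results}

We use two standard lemmas and include their proofs. The first is our substitute for monotonicity.

\begin{lemma}\label{lem:disjoint}
If $X_1,\dots,X_\ell$ are pairwise disjoint, then $\sum_{i=1}^\ell f(Y\cup X_i)\ge(\ell-1)f(Y)$ for every $Y$.
\end{lemma}
\begin{proof}
Since $f\ge0$, the left side of \eqref{eq:subadd} is at least $-f(Y)$. Add $\ell f(Y)$ to both sides.
\end{proof}

The second concerns the usual greedy algorithm. $\Greedy(X)$ starts from $G=\emptyset$. While some $e\in X$ has $G+e\in\cM$ and $f(e\mid G)>0$, it adds such an element of largest marginal value, and records this value as the \emph{weight} $w(e)$.

\begin{lemma}\label{lem:greedy}
The output $G$ of $\Greedy(X)$ has the following properties:
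\begin{itemize}
\item[$(i)$] $w(G)=f(G)$, and $w(Z)\le f(Z)$ for every $Z\subseteq G$;
\item[$(ii)$] $f(Y\cup G)\le2f(G)$ for every independent $Y\subseteq X$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(i)$, write $f(Z)$ as a sum of marginal values in order of insertion. By submodularity each term is at least the corresponding weight, with equality if $Z=G$.

For $(ii)$, list the elements $y\in Y$ with $f(y\mid G)>0$ as $y_1,\dots,y_s$, in non-increasing order of this value. Let $j\le s$, and suppose that \Greedy{} holds the set $P$ after $j-1$ steps. By augmentation, $P+y_h\in\cM$ for some $h\le j$, and $f(y_h\mid P)\ge f(y_h\mid G)\ge f(y_j\mid G)>0$. Hence there is a $j$-th step, and its weight is at least $f(y_j\mid G)$. By \eqref{eq:subadd}, $f(Y\mid G)\le\sum_{j}f(y_j\mid G)\le w(G)=f(G)$.
\end{proof}

\section{Centralized Algorithm}

Phase I (Algorithm~\ref{alg:centralized}) maintains a reserve $H$. Each round computes $\ell$ disjoint greedy solutions outside $H$ and moves one random element of the best of them into $H$. The summary consists of the reserve and the greedy solutions of a single random round. Phase II (Algorithm~\ref{alg:second}) is that of \citet{DFLNZ}.

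\begin{algorithm}[ht]
\caption{Centralized Phase I}\label{alg:centralized}
\begin{algorithmic}[1]
\STATE $m\gets\lfloor d/\eps\rfloor+1$, \ $\ell\gets\lceil1/\eps\rceil$, \ $H\gets\emptyset$
\FOR{$t=1,\dots,m$}
  \STATE $G_i\gets\Greedy\big(V\setminus(H\cup G_1\cup\dots\cup G_{i-1})\big)$ for $i=1,\dots,\ell$
  \STATE $W_t\gets H\cup G_1\cup\dots\cup G_\ell$
  \STATE $A_t\gets$ a set $G_i$ of largest value, with its greedy weights $w_t$
  \STATE \textbf{if} $A_t\ne\emptyset$ \textbf{then} draw one $a\in A_t$ with probability $w_t(a)/f(A_t)$ and add it to $H$
\ENDFOR
\STATE Draw $T$ uniformly from $\{1,\dots,m\}$, independently of the rounds
\RETURN the summary $W=W_T$ and the candidate $A=A_T$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Phase II}\label{alg:second}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the summary $W$, one or more independent candidates $A\subseteq W$, and the set $D$
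\RETURN the set $S$ of largest value among $\Alg(W\setminus D)$ and the sets $A\setminus D$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:centralized}
Let $f$ be non-negative and submodular, let $\cM$ be a matroid of rank $k$, and let $\eps\in(0,1)$. Algorithms~\ref{alg:centralized} and~\ref{alg:second} form a $\frac{2+\beta}{(1-\eps)^2}$-approximation with summary size at most $k\lceil1/\eps\rceil+d/\eps$.
\end{theorem}
\begin{proof}
The summary consists of $\ell$ independent sets and at most $m-1\le d/\eps$ reserved elements, which gives its size. For the approximation, let
\[
\lambda_t=\frac{w_t(A_t\cap D)}{f(A_t)}\in[0,1]
\]
be the share of $D$ in the $t$-th candidate, with $\lambda_t=0$ if $A_t=\emptyset$.

\begin{lemma}\label{lem:robust}
$\E{\lambda_T}\le\eps$.
\end{lemma}
\begin{proof}
Given everything that precedes the draw of round $t$, that round adds an element of $D$ to $H$ with probability $\lambda_t$. No element is added twice, since $A_t$ avoids $H$. Hence $m\,\E{\lambda_T}=\sum_t\E{\lambda_t}\le d\le\eps m$.
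\end{proof}

Let $G_1,\dots,G_\ell$ be the greedy solutions of round $T$. The independent set $Y=\OPT\setminus W$ was available to each of them, so Lemmas~\ref{lem:disjoint} and~\ref{lem:greedy}$(ii)$ give
\begin{equation}\label{eq:outside}
(1-\eps)f(Y)\le\frac1\ell\sum_{i=1}^\ell f(Y\cup G_i)\le2f(A).
\end{equation}
By \eqref{eq:subadd} we have $f(\OPT)\le f(\OPT\cap W)+f(Y)$, and therefore
\[
(1-\eps)f(\OPT)\le f(\OPT\cap W)+2f(A).
\]
Multiply by $1-\lambda_T\in[0,1]$. Lemma~\ref{lem:greedy}$(i)$ gives $(1-\lambda_T)f(A)=w_T(A\setminus D)\le f(A\setminus D)$, so in every run
\[
(1-\eps)(1-\lambda_T)f(\OPT)\le f(\OPT\cap W)+2f(A\setminus D).
\]
Now take expectations. By Lemma~\ref{lem:robust}, the left side is at least $(1-\eps)^2f(\OPT)$. The right side is at most $(\beta+2)\,\E{f(S)}$, because $\OPT\cap W$ is an independent subset of $W\setminus D$.
\end{proof}

For $\eps\le1/5$ the ratio is at most $(2+\beta)(1+3\eps)$. With the routine of \citet{BF24} it is $4.494+O(\eps)$. For monotone objectives one greedy solution per round suffices.

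\begin{corollary}\label{cor:monotone}
If $f$ is monotone, the choice $\ell=1$ gives a $\frac{2+\beta}{1-\eps}$-approximation with summary size at most $k+d/\eps$.
\end{corollary}
\begin{proof}
Replace \eqref{eq:outside} by $f(Y)\le f(Y\cup A)\le2f(A)$.
\end{proof}

This recovers all the centralized guarantees of \citet{DFLNZ}. Since Lemma~\ref{lem:robust} uses neither the matroid nor the greedy rule, we also obtain an extension.

\begin{corollary}\label{cor:blackbox}
Let $f$ be non-negative and submodular, and replace $\cM$ by any down-closed family of sets of size at most $k$ for which \Alg{} is a $\beta$-approximation. For $\eps\in(0,1/\beta)$ there is a $\frac{2\beta}{1-\beta\eps}$-approximation with summary size at most $k+d/\eps$.
\end{corollary}
\begin{proof}
Let $H_t$ be the reserve at the start of round $t$. To form $A_t$, scan $\Alg(V\setminus H_t)$ in any order. Keep an element if its marginal value with respect to those already kept is positive, and let this value be its weight. By submodularity the scan does not decrease the value of the set, and $A_t$ satisfies Lemma~\ref{lem:greedy}$(i)$. Set $W_t=H_t\cup A_t$ and leave the rest of the algorithm unchanged.

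Let $M_t$ be the optimal value on $V\setminus H_t$, and let $\mathbb{E}_t$ denote expectation given the rounds before $t$. We have $f(A_t\setminus D)\ge f(A_t)-\lambda_tM_t$. Hence $\beta\,\mathbb{E}_t[f(A_t\setminus D)]\ge c_tM_t$, where $c_t=\max\{0,1-\beta\,\mathbb{E}_t[\lambda_t]\}$. Multiplying $f(\OPT)\le f(\OPT\cap H_t)+M_t$ by $c_t\in[0,1]$ yields
\[
c_tf(\OPT)\le f(\OPT\cap H_t)+\beta\,\mathbb{E}_t[f(A_t\setminus D)].
\]
Average over $t$ and take expectations. Lemma~\ref{lem:robust} gives $(1-\beta\eps)f(\OPT)\le2\beta\,\E{f(S)}$.
\end{proof}

\section{Streaming Setting}

Algorithm~\ref{alg:streaming} maintains a buffer $B$ and three disjoint independent sets $A_1,A_2,A_3$. An element that enters $A_i$ receives a permanent positive weight, equal to its marginal value at that moment.

Let $\cl$ denote the span in $\cM$. For $\tau>0$ put $A_i^\tau=\{a\in A_i: w(a)\ge\tau\}$. The \emph{price} $\pi_i(e)$ of an element $e\in V$ is the largest $\tau>0$ with $e\in\cl(A_i^\tau)$, or $0$ if there is none. For $e\notin A_i$, it is the weight that must be given up to make room for $e$. Indeed, if $A_i+e$ is independent, the price is $0$. Otherwise $A_i+e$ contains a unique circuit $C$, and a subset of $A_i$ spans $e$ exactly when it contains $C\setminus\{e\}$. The price is then the least weight in $C\setminus\{e\}$, and removing any element of $C$ restores independence.

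The \emph{surplus} of a buffered element is
\[
s(e)=\max_{i\in\{1,2,3\}}\big(f(e\mid A_i)-2\pi_i(e)\big),
\]
and $i(e)$ denotes the first index that attains the maximum. Prices and surpluses are computed from the current solutions when needed.

\begin{algorithm}[ht]
\caption{Streaming Phase I}\label{alg:streaming}
\begin{algorithmic}[1]
\STATE $m\gets\lfloor2d/\eps\rfloor+1$; \ $A_1,A_2,A_3,B\gets\emptyset$
\FOR{each arriving element}
  \STATE Add it to $B$, then discard from $B$ every $e$ with $s(e)\le0$
  \IF{$|B|=m$}
    \STATE Draw $e\in B$ with probability proportional to $1/f(e\mid A_{i(e)})$
    \STATE $i\gets i(e)$, \ $w(e)\gets f(e\mid A_i)$; move $e$ from $B$ to $A_i$
    \STATE \textbf{if} $A_i$ contains a circuit \textbf{then} evict from $A_i$ a lightest element of that circuit
  \ENDIF
\ENDFOR
\RETURN the summary $W=B\cup A_1\cup A_2\cup A_3$ and the candidates $A_1,A_2,A_3$
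\end{algorithmic}
\end{algorithm}

A drawn element $e$ has $w(e)>2\pi_i(e)\ge0$, with the price taken just before the insertion. So the evicted element, if any, differs from $e$ and has weight $\pi_i(e)<w(e)/2$. Let $U_i$ be the set of all elements ever inserted into $A_i$. These three sets are disjoint and serve only in the analysis.

\begin{lemma}\label{lem:prices}
For each $i$, weights and prices have the following properties:
\begin{itemize}
\item[$(i)$] $w(Z)\le f(Z)$ for every $Z\subseteq A_i$, and $f(U_i)\le w(U_i)\le2w(A_i)$;
\item[$(ii)$] $\pi_i(e)$ never decreases, and $\pi_i(e)\ge w(e)$ for $e\in U_i$;
\item[$(iii)$] $\sum_{y\in Y}\pi_i(y)\le w(A_i)$ for every independent $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Expand $f(Z)$ and $f(U_i)$ in order of insertion. Just before an element is inserted, $A_i$ contains all earlier elements of $Z$ and consists of earlier elements of $U_i$. Submodularity gives the first two inequalities. The third holds because inserting $e$ raises $w(A_i)$ by at least $w(e)/2$.

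$(ii)$ If an evicted element has weight at least $\tau$, then so do the other elements of its circuit. They remain in $A_i$ and span it. Thus $\cl(A_i^\tau)$ never shrinks. Moreover, $e\in A_i^{w(e)}$ right after $e$ is inserted.

$(iii)$ The set $\{y\in Y:\pi_i(y)\ge\tau\}$ is independent and spanned by $A_i^\tau$, so it has at most $|A_i^\tau|$ elements. Integrate over $\tau>0$.
\end{proof}

\begin{theorem}\label{thm:streaming}
Let $f$ be non-negative and submodular, let $\cM$ be a matroid of rank $k$, and let $\eps\in(0,1)$. Algorithms~\ref{alg:streaming} and~\ref{alg:second} form a single-pass $(\beta+\frac6{1-\eps})$-approximation with memory and summary size at most $3k+2d/\eps+1$. If $f$ is monotone, the ratio is $\beta+\frac4{1-\eps}$.
\end{theorem}
\begin{proof}
The buffer never holds more than $m$ elements, which bounds the memory. From now on, sets and prices are those at the end of the stream unless stated otherwise. Write $A=A_1\cup A_2\cup A_3$ and $U=U_1\cup U_2\cup U_3$. We first bound the effect of the deletions.

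\begin{lemma}\label{lem:stream-robust}
$(1-\eps)\,\E{w(A)}\le3\,\E{f(S)}$.
\end{lemma}
\begin{proof}
Condition on the history before a draw. The probability of drawing an element, multiplied by the weight it would receive, is the same number $c$ for all $m$ buffered elements. In expectation the draw therefore adds $cm$ to $w(U)$ and at most $cd$ to $w(U\cap D)$. Summing over the arrivals and using Lemma~\ref{lem:prices}$(i)$,
\[
\E{w(U\cap D)}\le\tfrac{\eps}{2}\,\E{w(U)}\le\eps\,\E{w(A)}.
\]
The same lemma gives $3f(S)\ge\sum_if(A_i\setminus D)\ge w(A)-w(U\cap D)$.
\end{proof}

Next we show that the prices pay for every element that has left the buffer.

\begin{lemma}\label{lem:charge}
If $y$ was discarded or inserted, then $\sum_if(y\mid U_i)\le2\sum_i\pi_i(y)$.
\end{lemma}
\begin{proof}
Let $s$ be the surplus of $y$ just before it left the buffer. At that time the $i$-th solution was a subset of $U_i$, and prices have not decreased since. Hence $f(y\mid U_i)\le2\pi_i(y)+s$ whenever $y\notin U_i$. If $y$ was discarded, then $s\le0$ and we are done. If $y\in U_j$, then $f(y\mid U_j)=0$, and the other two indices contribute an excess of $2s\le2w(y)\le2\pi_j(y)$.
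\end{proof}

Let $Y=\OPT\setminus B$. Applying Lemma~\ref{lem:disjoint}, inequality \eqref{eq:subadd}, Lemma~\ref{lem:charge} and Lemma~\ref{lem:prices}, in this order, we obtain
\begin{equation}\label{eq:stream}
\begin{split}
2f(Y)\le\sum_if(Y\cup U_i)&\le\sum_i\Big(f(U_i)+\sum_{y\in Y}f(y\mid U_i)\Big)\\
&\le\sum_i\Big(f(U_i)+2\sum_{y\in Y}\pi_i(y)\Big)\le4w(A).
\end{split}
\end{equation}
By Lemma~\ref{lem:stream-robust}, $\E{f(Y)}\le\frac6{1-\eps}\,\E{f(S)}$. The set $\OPT\cap B$ is an independent subset of $W\setminus D$, so
\[
f(\OPT)\le\E{f(\OPT\cap B)}+\E{f(Y)}\le\Big(\beta+\frac6{1-\eps}\Big)\E{f(S)}.
\]
If $f$ is monotone, \eqref{eq:stream} holds with $3f(Y)$ on the left, and $6$ becomes $4$.
\end{proof}

The resulting ratios are $8.494+O(\eps)$ and $5.582+O(\eps)$, so both streaming guarantees of \citet{DFLNZ} follow. The term $\beta$ disappears if Phase II finishes the run, as in \citet{ZTG22}. This variant evaluates $f$ on subsets of $W$ that may contain deleted elements.

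\begin{corollary}\label{cor:finish}
With the same memory and summary size there is a single-pass $\frac6{1-\eps}$-approximation. Its ratio is $\frac4{1-\eps}$ if $f$ is monotone.
\end{corollary}
\begin{proof}
In Phase II, process the elements of $B\setminus D$ one at a time. Discard an element if its current surplus is not positive, and otherwise insert it as in Algorithm~\ref{alg:streaming}. Return the best of the sets $A_i\setminus D$. Lemmas~\ref{lem:prices} and~\ref{lem:charge} are unaffected. So is Lemma~\ref{lem:stream-robust}, since the new insertions increase $w(U)$ but not $w(U\cap D)$. Every element of $\OPT$ has now been discarded or inserted, so \eqref{eq:stream} holds with $Y=\OPT$.
\end{proof}

\begin{remark}\label{rem:filter}
Lemma~\ref{lem:stream-robust} needs every drawn element to be inserted, which is why the buffer is filtered first. Suppose instead that a single swapping solution draws from an unfiltered buffer and tests afterwards. Let $f(X)=|X|$, and allow one element from each of the parts $P,\{x_1,y_1\},\dots,\{x_d,y_d\}$. Stream all the $x_j$ and later all the $y_j$, with long runs of elements of $P$ before, between and after them. With high probability every $x_j$ is accepted and every $y_j$ is drawn and rejected. Deleting the $x_j$ then leaves value $1$, while the optimum is $d+1$. The streaming algorithms in the arXiv versions of \citet{DFLNZ} and \citet{ZTG22} test after drawing, and we do not rely on their robustness lemmas.
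\end{remark}

\section{Conclusion and Future Work}

In the centralized setting, deletion robustness follows from the offline analysis and one counting argument, and it costs only $d/\eps$ additional elements. Our reduction needs repeated access to the data. It would be interesting to find a black-box reduction with the same overhead that works in one pass. We also do not know whether the ratio $\beta+\eps$ is attainable in polynomial time with a summary of size $O_\eps(k+d)$.

\end{document}
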